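\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}

\title{On complete sets of real mutually unbiased bases:\\
triply even codes and nonexistence results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Hadamard matrices of a complete set of real mutually
unbiased bases in dimension $d>4$ together generate a triply even binary
code. If $d\equiv16\pmod{32}$, then the associated Kerdock-like code has rank
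exactly $3d/4-1$, and its dual is triply even. It follows that no two bases
of a complete set are related by a skew Hadamard matrix and, for
$d\equiv16\pmod{32}$ and $d>16$, that no two of them come from the Latin
square construction of Wocjan and Beth. The latter applies to the smallest
open dimension, $144$. We do not decide whether a complete set exists in any
open dimension.
\end{abstract}

\section{Introduction}

Two orthonormal bases of $\R^d$ are called \emph{unbiased} if every vector of
one has inner product $\pm1/\sqrt d$ with every vector of the other.
Delsarte, Goethals and Seidel~\cite{DGS} proved that $\R^d$ contains at most
$d/2+1$ mutually unbiased bases (see also~\cite{CCKS}), and a set attaining
this bound is said to be \emph{complete}. Complete sets are extremal objects
in several settings. They give spherical $5$-designs, binary codes with the
parameters of the Kerdock codes, and $4$-class association schemes which are
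both $Q$-bipartite and $Q$-antipodal~\cite{ABS,LMO}. They exist whenever $d$
is a power of $4$, by a construction with quadratic forms over
$\F_2$~\cite{CS,CCKS}. No other dimension $d>2$ is known to occur.

\begin{problem}\label{prob:main}
Is there a complete set of mutually unbiased bases in $\R^d$ for some $d>2$
which is not a power of $4$?
\end{problem}

Boykin, Sitharam, Tarifi and Wocjan~\cite{BSTW} showed that four mutually
unbiased bases of $\R^d$ can exist only if $d=k^2$ with $k$ divisible by $4$.
As far as we know, no further dimension has been excluded, and the first open
cases of Problem~\ref{prob:main} are $d=144,400,576,784$. The standard source
of unbiased bases in these dimensions is the construction of Wocjan and
Beth~\cite{WB}. From a Hadamard matrix of order $k$ and $r$ mutually
orthogonal Latin squares of order $k$ it produces $r+2$ bases, for instance
seven bases of $\R^{144}$.

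Our results fall short of solving Problem~\ref{prob:main}. We obtain new
necessary conditions on the Hadamard matrices which relate the bases of a
complete set. They are strongest when $d\equiv16\pmod{32}$, that is, in every
second admissible dimension. There, for $d>16$, they show that the
Wocjan--Beth construction can never be completed, even if only two of its
bases are kept.

The method is to sum an integer-valued polynomial over a design, evaluating
it on the inner products with a vector of the dual lattice. Bannai, Munemasa
and Venkov~\cite{BMV} and Nebe and Venkov~\cite{NV} used this technique to
rule out tight spherical designs; see Xu~\cite{Xu} for recent results on that
problem. In~\cite{BMV,NV} it gives congruences for the norms of dual vectors.
Here we omit one basis from the sum. The fourth moment then contains the sum
of the fourth powers of the coordinates, so we get a congruence for Hamming
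weights. We combine it with a rank computation which extends the parity
argument of~\cite{BSTW}.

Section~\ref{sec:prelim} collects the facts we need about codes and about the
moments of a complete set. The codes of a complete set are studied in
Section~\ref{sec:codes}, and the nonexistence results are derived in
Section~\ref{sec:nonex}. Section~\ref{sec:doubling} explains why our
conditions do not by themselves exclude a dimension.

\section{Preliminaries}\label{sec:prelim}

\subsection{Binary codes and Hadamard matrices}

A \emph{binary code} of length $n$ is a subspace of $\F_2^n$. We write
$\wt(a)$ for the weight of a word $a$, $\one$ for the all-one word, and $a*b$
for the coordinatewise product. For a code $D$, let $D*D$ be the span of all
$a*b$ with $a,b\in D$. A code is \emph{triply even} if all its weights are
divisible by $8$. The following fact is well known, cf.~\cite{BM}.

\begin{lemma}\label{lem:triply}
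If $D$ is triply even, then $D\subseteq D*D\subseteq D^\perp$.
\end{lemma}

\begin{proof}
The first inclusion holds since $a*a=a$. Let $a,b,c\in D$. The identity
$\wt(a+b)=\wt(a)+\wt(b)-2\wt(a*b)$ shows that the product of any two words of
$D$ has weight divisible by $4$. The same identity for $a*c$ and $b*c$, whose
sum is $(a+b)*c$, then shows that $\wt(a*b*c)$ is even.
\end{proof}

For $y,z\in\{\pm1\}^n$, let $\delta(y,z)\in\F_2^n$ be the word supported on
the positions in which $y$ and $z$ differ. Thus
\begin{equation}\label{eq:delta}
\wt\delta(y,z)=\frac{n-y\cdot z}{2},
\qquad
\delta(x,y)+\delta(x,z)=\delta(y,z).
\end{equation}
For $Y\subseteq\{\pm1\}^n$, let $C(Y)$ be the binary code spanned by $\one$
and all $\delta(y,z)$ with $y,z\in Y$. If $Y$ is the set of rows of a
Hadamard matrix $H$, we write $C(H)$. Negating rows or columns does not
change $C(H)$, so equivalent Hadamard matrices have equivalent codes.

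\begin{lemma}\label{lem:4odd}
Let $H$ be a Hadamard matrix of order $n\equiv4\pmod8$ with rows
$r_1,\dots,r_n$. Then $C(H)$ is the code of all words of even weight, and the
words $\one$ and $\delta(r_1,r_c)$ $(2\le c\le n-1)$ form a basis of it.
\end{lemma}

\begin{proof}
All generators of $C(H)$ have even weight. The supports of two of the words
$\delta(r_1,r_c)$ meet in $n/4$ positions, which is an odd number. Their Gram
matrix over $\F_2$ is therefore $J-I$ of even order $n-2$, which is
nonsingular. As $\one$ is orthogonal to all of them, we have $n-1$
independent words.
\end{proof}

\subsection{Complete sets and their moments}\label{ssec:moments}

Consider a complete set in $\R^d$ with $d>4$. It has at least four bases, so
\[
d=k^2\quad\text{with}\quad k\equiv0\pmod4
\]
by~\cite{BSTW}. Take any one of the bases as the coordinate basis and
multiply the other vectors by $k$. The other bases then become the sets of
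rows of Hadamard matrices $H_1,\dots,H_{d/2}$ of order $d$, and rows of
different matrices have inner product $\pm k$. We say that a Hadamard matrix
\emph{occurs} in the complete set if it is equivalent to some $H_i$ for some
choice of the coordinate basis.

Let $Y$ be the set of all $N=d^2/2$ rows of the matrices $H_i$. We choose the
signs of the rows so that $y_1=1$ for every $y\in Y$. For a fixed $x\in Y$,
the words $\delta(x,\pm y)$ $(y\in Y)$ form a nonlinear code of length $d$,
size $d^2$ and minimum distance $(d-k)/2$. This is the \emph{Kerdock-like
code} of the complete set. Its linear span is $C(Y)$, and $\dim C(Y)$ is
called its \emph{rank}.

The next lemma is the known design property of complete sets,
cf.~\cite{ABS,CCKS}. We include the short proof.

\begin{lemma}\label{lem:moments}
Let $v\in\R^d$, $\nu=v\cdot v$, and $S_i=\sum_{y\in Y}(y\cdot v/k)^i$. Then
\[
S_1=\frac{k^3v_1}{2},\qquad
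S_2=\frac{k^2\nu}{2},\qquad
S_3=k\left(\frac{3\nu v_1}{2}-v_1^3\right),\qquad
S_4=\frac{3\nu^2}{2}-\sum_{j=1}^d v_j^4.
\]
\end{lemma}

\begin{proof}
The columns of a Hadamard matrix are orthogonal, so $\sum_{y\in Y}y_ay_b$
equals $N$ if $a=b$, and $0$ otherwise. Put
$M_{abce}=\sum_{y\in Y}y_ay_by_cy_e$. Then
\[
\sum_{a,b,c,e}M_{abce}^2=\sum_{y,z\in Y}(y\cdot z)^4
=N\bigl(d^4+(N-d)d^2\bigr)=N^2(3d^2-2d).
\]
Exactly $3d^2-2d$ quadruples $(a,b,c,e)$ split into two pairs of equal
indices, and each of them has $M_{abce}=N$. Hence $M_{abce}=0$ for all other
quadruples. It follows that, for all $u\in\R^d$,
\begin{align*}
\sum_{y\in Y}(y\cdot u)(y\cdot v)&=N\,u\cdot v,\\
\sum_{y\in Y}(y\cdot u)(y\cdot v)^3
&=N\Bigl(3\nu\,u\cdot v-2\sum_{j=1}^d u_jv_j^3\Bigr).
\end{align*}
Now take $u=(1,0,\dots,0)$ and $u=v$, and use $y_1=1$ and $N=k^4/2$.
\end{proof}

\section{The codes of a complete set}\label{sec:codes}

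We keep the notation of Subsection~\ref{ssec:moments}, and define the lattice
\[
\Lambda=\{v\in\Z^d\mid y\cdot v\equiv0\pmod k\text{ for all }y\in Y\}.
\]
Note that $Y\subseteq\Lambda$, since two rows have inner product $d$, $0$ or
$\pm k$. Write $\bar v$ for the reduction of $v\in\Z^d$ modulo $2$.

\begin{theorem}\label{thm:triply}
The code $\bar\Lambda=\{\bar v\mid v\in\Lambda\}$ is triply even and contains
$C(H_1),\dots,C(H_{d/2})$.
\end{theorem}

\begin{proof}
Let $v\in\Lambda$, and let $\nu$ and $S_i$ be as in Lemma~\ref{lem:moments}.
The numbers $f=y\cdot v/k$ are integers. In particular $S_4$ is an integer,
so $\nu$ is even. Since $f(f-1)(f-2)(f-3)$ is divisible by $8$, summing over
$Y$ gives
\[
S_4-6S_3+11S_2-6S_1\equiv0\pmod8.
\]
As $4\mid k$ and $2\mid\nu$, Lemma~\ref{lem:moments} shows that $S_1$ and
$S_2$ are divisible by $8$, and that $S_3$ is divisible by $4$. Therefore
$8\mid S_4$. A fourth power is congruent to $0$ or $1$ modulo $8$ according
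to its parity, so
\[
\wt(\bar v)\equiv\sum_{j=1}^d v_j^4\equiv6\left(\frac{\nu}{2}\right)^2
\equiv0\text{ or }6\pmod8.
\]
This also applies to $v+y$ with $y\in Y$, whose reduction has weight
$d-\wt(\bar v)$. If $\wt(\bar v)\equiv6\pmod 8$, then that weight is
congruent to $2$, which is impossible. Hence $\bar\Lambda$ is triply even.

We have $\one=\bar y\in\bar\Lambda$. Let $y$ and $z$ be rows of the same
matrix $H_i$, and put $v=(y-z)/2$. The inner product of $v$ with a row of
$H_i$ is $0$ or $\pm d/2$, and its inner product with any other row is $0$ or
$\pm k$. Thus $v\in\Lambda$, and $\bar v=\delta(y,z)$.
\end{proof}

When $k\equiv4\pmod8$, or equivalently $d\equiv16\pmod{32}$, the code
$\bar\Lambda$ is forced to be large. This comes from the following
computation, which does not require completeness.

\begin{proposition}\label{prop:rank}
Let $d=k^2$ with $k\equiv4\pmod8$. Let $H_1,\dots,H_h$ be Hadamard matrices
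of order $d$ such that rows of different matrices have inner product $\pm k$.
Let $Y$ be the set of their rows, and put $C=C(Y)$. Then $C\cap C^\perp$
contains every $C(H_i)$, and
\[
\dim C-\dim(C\cap C^\perp)=2\left\lfloor\frac{h-1}{2}\right\rfloor.
\]
\end{proposition}

\begin{proof}
For $y,z\in Y$, put $\varepsilon(y,z)=0$ if $y$ and $z$ are rows of the same
matrix, and $\varepsilon(y,z)=1$ otherwise. By~\eqref{eq:delta},
\[
\wt\delta(y,z)\equiv2\varepsilon(y,z)\pmod4.
\]
In particular, $\one\in C^\perp$. Fix a row $x$ of $H_1$. The code $C$ is
spanned by $\one$ and the words $u_y=\delta(x,y)$, and
\[
\wt(u_y*u_z)=\frac{\wt(u_y)+\wt(u_z)-\wt\delta(y,z)}{2}
\equiv\varepsilon(x,y)+\varepsilon(x,z)+\varepsilon(y,z)\pmod2.
\]
The right-hand side depends only on the matrices containing $y$ and $z$.
Hence $\delta(y,y')=u_y+u_{y'}$ lies in $C^\perp$ whenever $y$ and $y'$ are
rows of the same matrix. This proves the first assertion.

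Modulo $C\cap C^\perp$, the code $C$ is thus spanned by $h-1$ words $u_y$,
one for each of $H_2,\dots,H_h$. Their Gram matrix is $J-I$ of order $h-1$.
Its rank over $\F_2$ is $h-1$ if $h$ is odd, and $h-2$ if $h$ is even. This
rank is the dimension of $C/(C\cap C^\perp)$.
\end{proof}

\begin{theorem}\label{thm:rank}
Consider a complete set in $\R^d$ with $d\equiv16\pmod{32}$, and put
$C=C(Y)$. Then $C^\perp$ is a triply even code containing every $C(H_i)$, and
\[
\dim C^\perp=\frac d4+1,\qquad \dim C=\frac{3d}{4}-1.
\]
\end{theorem}

\begin{proof}
Let $c\in C^\perp$ and $x\in Y$. Let $u$ be the vector which agrees with $x$
on the support of $c$ and vanishes elsewhere. For every $y\in Y$,
\[
y\cdot u=\wt(c)-2\wt\bigl(c*\delta(x,y)\bigr)\equiv\wt(c)\pmod4.
\]
The weight of $c$ is even, as $\one\in C$. If it is congruent to $2$ modulo
$4$, we negate one nonzero coordinate of $u$, which changes every $y\cdot u$
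by $\pm2$. In either case we obtain $u\in\Z^d$ with $\bar u=c$ and
$4\mid y\cdot u$ for all $y\in Y$. Then $v=(k/4)u$ lies in $\Lambda$, and
$\bar v=c$ because $k/4$ is odd. Therefore $C^\perp\subseteq\bar\Lambda$, and
$C^\perp$ is triply even by Theorem~\ref{thm:triply}.

By Lemma~\ref{lem:triply}, $C^\perp\subseteq C$. Proposition~\ref{prop:rank}
with $h=d/2$ now gives $C(H_i)\subseteq C^\perp$ and
$\dim C-\dim C^\perp=d/2-2$. Since $\dim C+\dim C^\perp=d$, the dimensions
follow.
\end{proof}

\begin{remark}
For $d=16$, Theorem~\ref{thm:rank} agrees with the known facts that the
Nordstrom--Robinson code has rank $11$ and that its dual is the first order
Reed--Muller code. For $d=144$, it requires a triply even code of length
$144$ and dimension $37$.
\end{remark}

The same moments determine the dimension of the ternary code when $3$
divides $k$ exactly once.

\begin{theorem}\label{thm:ternary}
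Consider a complete set in $\R^d$, where $d=k^2$, $3\mid k$ and $9\nmid k$.
Then the ternary code $T$ spanned by $Y$ is self-dual.
\end{theorem}

\begin{proof}
All inner products of rows are divisible by $3$, so $T\subseteq T^\perp$. Let
$c\in T^\perp$, lift it to $u\in\{0,\pm1\}^d$, and put $v=(k/3)u$. Then
$v\in\Lambda$, and $\nu$ is even as before. Since $f^4\equiv f^2\pmod3$ for
every integer $f$, we have $S_4\equiv S_2\equiv0\pmod3$.
Lemma~\ref{lem:moments} then shows that $\sum_j v_j^4=(k/3)^4\wt(c)$ is
divisible by $3$. Thus $c\cdot c=0$ for all $c\in T^\perp$. By polarization,
$T^\perp$ is self-orthogonal, that is, $T^\perp\subseteq T$.
\end{proof}

\section{Nonexistence results}\label{sec:nonex}

The results of Section~\ref{sec:codes} give a test which involves only two
bases and can be carried out by linear algebra over $\F_2$.

\begin{corollary}\label{cor:test}
Suppose that a Hadamard matrix $H$ of order $d>4$ occurs in a complete set.
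Then $C(H)$ is triply even. If $d\equiv16\pmod{32}$, then moreover
\[
\dim\bigl(C(H)*C(H)\bigr)\le\frac{3d}{4}-1.
\]
\end{corollary}

\begin{proof}
We may assume that $H=H_1$. The first assertion is contained in
Theorem~\ref{thm:triply}. For the second, Theorem~\ref{thm:rank} and
Lemma~\ref{lem:triply} give
$C(H)*C(H)\subseteq C^\perp*C^\perp\subseteq C$.
\end{proof}

We apply this test to two infinite families.

\subsection{Skew Hadamard matrices}

A Hadamard matrix $H$ is \emph{skew} if $H+H^\top=2I$. The Paley matrices of
order $q+1$, with $q\equiv3\pmod4$ a prime power, are examples.

\begin{theorem}\label{thm:skew}
A skew Hadamard matrix of order $d>4$ does not occur in a complete set.
\end{theorem}

\begin{proof}
Suppose that $H$ is skew and occurs in a complete set, and put $D=C(H)$. We
first show that $\dim D\ge d/2$; this also follows from the Smith normal form
found by Michael and Wallis~\cite{MW}. Let $B$ be the matrix $(J-H)/2$ over
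$\F_2$, so that $B+B^\top=J-I$. If $a,b\in D^\perp$, then $a$ and $b$ have
even weight. Moreover, $Ba$ and $Bb$ are multiples of $\one$, because the sum
of any two rows of $B$ lies in $D$. Hence
$a\cdot b=a^\top(B+B^\top)b=0$, which means that $D^\perp\subseteq D$.

By Corollary~\ref{cor:test} and Lemma~\ref{lem:triply}, we now have
$D*D\subseteq D^\perp\subseteq D$. Two columns of $H$ are neither equal nor
opposite, so $D$ separates any two coordinates. A code which contains $\one$,
separates coordinates and is closed under products contains all words of
weight $1$. This is impossible, since $D$ is triply even.
\end{proof}

\subsection{Bases from Latin squares}

Let $A_1,\dots,A_n$ be Hadamard matrices of order $m$, and let
$B_1,\dots,B_m$ be Hadamard matrices of order $n$. Then
\begin{equation}\label{eq:weave}
H_{(c,e),(a,b)}=(A_c)_{ea}\,(B_a)_{cb}
\qquad(1\le a,e\le m,\ 1\le b,c\le n)
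\end{equation}
defines a Hadamard matrix of order $mn$. This is a case of Craigen's weaving
construction~\cite{Cr}, and it includes the Kronecker product.

\begin{theorem}\label{thm:weave}
Let $d=mn\equiv16\pmod{32}$ with $m,n>4$. Then no Hadamard matrix of the
form~\eqref{eq:weave} occurs in a complete set in $\R^d$.
\end{theorem}

\begin{proof}
As orders of Hadamard matrices, $m$ and $n$ are divisible by $4$. Since
$32\nmid mn$, both are congruent to $4$ modulo $8$, and so $m,n\ge12$. We
divide the columns $(a,b)$ into $m$ blocks according to the value of $a$.

Let $G$ be the code of all words which are constant on each block and nonzero
on an even number of blocks, so that $\dim G=m-1$. The rows $(1,e)$ and
$(1,e')$ of $H$ differ precisely on the blocks $a$ with
$(A_1)_{ea}\ne(A_1)_{e'a}$. Lemma~\ref{lem:4odd}, applied to $A_1$, therefore
gives $G\subseteq C(H)$.

For $2\le c\le n-1$, let $w_c\in C(H)$ be the word supported on the positions
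in which the rows $(1,1)$ and $(c,1)$ differ, and put $w_1=\one$. For
$c\ge2$, the restriction of $w_c$ to the block $a$ is, up to adding $\one$,
the word on which the rows $1$ and $c$ of $B_a$ differ. By
Lemma~\ref{lem:4odd}, the restrictions of $w_1,\dots,w_{n-1}$ to any one
block are linearly independent. Consider the linear map
\[
G^{n-1}\to C(H)*C(H),\qquad
(g_1,\dots,g_{n-1})\mapsto\sum_{c=1}^{n-1}g_c*w_c.
\]
On each block, the image is a linear combination of these restrictions whose
coefficients are the values of the $g_c$ on that block. So the map is
injective, and
\[
\dim\bigl(C(H)*C(H)\bigr)\ge(m-1)(n-1).
\]
If $H$ occurred in a complete set, Corollary~\ref{cor:test} would give
$(m-1)(n-1)\le3mn/4-1$, that is, $(m-4)(n-4)\le8$. This contradicts
$m,n\ge12$.
\end{proof}

We now recall the construction of~\cite{WB}. Take a net of order $k$, that
is, a set of $k^2$ points with several partitions into lines of size $k$
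(the \emph{parallel classes}), such that lines of different classes meet in
exactly one point. For each line, choose a Hadamard matrix of order $k$ with
columns indexed by the points of the line. Different lines may receive
different matrices. Extend the rows by zeros and divide them by $\sqrt k$.
The vectors obtained from one parallel class form an orthonormal basis of
$\R^{k^2}$, and the bases of different classes are unbiased.

\begin{corollary}\label{cor:latin}
Let $k\equiv4\pmod8$ and $k>4$. No complete set in $\R^{k^2}$ contains two
bases obtained in this way from two parallel classes of a net of order $k$.
In particular, no two of the seven Wocjan--Beth bases of $\R^{144}$ belong to
a set of $73$ mutually unbiased bases.
\end{corollary}

\begin{proof}
Index the lines of the two classes by $c$ and $a$, respectively, and label
each point by the two lines through it. Let $A_c$ be the matrix chosen for
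the line $c$, and let $B_a^\top$ be the matrix chosen for the line $a$. The
$e$-th vector on the line $c$ and the $b$-th vector on the line $a$ have
inner product $(A_c)_{ea}(B_a)_{cb}/k$. Thus the two bases are related by a
matrix of the form~\eqref{eq:weave} with $m=n=k$, and
Theorem~\ref{thm:weave} applies.
\end{proof}

\begin{remark}
The assumption $k>4$ is needed. The Sylvester matrix of order $16$ has the
form~\eqref{eq:weave} with $m=n=4$, and it occurs in the complete set in
$\R^{16}$.
\end{remark}

\section{Doubled Hadamard matrices}\label{sec:doubling}

The code required by Theorem~\ref{thm:rank} does exist. Let $E$ be a doubly
even self-dual code of length $d/2$. The words $(e,e)$ and $(e,e+\one)$ with
$e\in E$ have weights $2\wt(e)$ and $d/2$, respectively, so they form a
triply even code of length $d$ and dimension $d/4+1$. This is the
\emph{extended doubling} of $E$, see~\cite{BM}. If $K$ is a Hadamard matrix
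of order $d/2$, then $C(K)$ is doubly even, and we may choose $E$ to contain
it. The extended doubling of $E$ then contains the code of
\[
\begin{pmatrix}K&K\\K&-K\end{pmatrix},
\]
so this matrix passes both conditions of Corollary~\ref{cor:test}. A negative
answer to Problem~\ref{prob:main} for $d\equiv16\pmod{32}$ must therefore
exclude these matrices by a further argument, which we have not found.

\end{document}
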